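# Stretched-Exponential Avalanches in the Toom Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solid-on-solid model of the Toom interface on a substrate of dimension $D\ge2$, for which simulations at $D=2$ indicated an exponential avalanche size distribution. We prove that this law fails whenever the interface moves or is tilted along the avalanche direction. In the stationary state of large systems, the weight of avalanches of size at least $s$ is at least $\exp(-Cs^{1/D})$. For growth from a flat surface we also prove a matching upper bound at times of order $s^{1/D}$. Motion is proved for an explicit range of the bias, while the tilted case holds for every bias, including zero.

---

Toom's majority dynamics [1] violates detailed balance, and its interfaces differ from equilibrium ones. Derrida, Lebowitz, Speer and Spohn [2] reduced the low-noise interface of the planar model to a spin exchange process. On a ring that process has a uniform stationary measure, so its avalanches have exponential tails. Its theory has since been developed considerably [3]. Three dimensional versions were introduced by Barabási, Araujo and Stanley [4] and by Jeong, Kahng and Kim (JKK) [5]. In [6], JKK extended their model to all dimensions and measured the avalanche size distribution on a two dimensional substrate. They found $n(s)\sim e^{-s/s^*}$ with $s^*\approx1.11$, with or without bias, both during growth and after saturation. Some other growth models with pushing preserve explicit Gibbs measures [7]. We know of no explicit stationary measure for the JKK model, and of no later result on its avalanches.

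In this work we show that the exponential law is not the asymptotic one. A single fast-moving point can hold its height, at bounded cost per unit time, while the rest of the surface rises. After time $T$ this leaves a height difference of order $T$, which can be compressed into a perfect facet carrying an avalanche of size $T^D$. Producing a macroscopic deviation with a moving defect is familiar from one dimensional exclusion processes [8]. We also use the classical count of increasing Poisson chains [9] and Lindley's recursion [10].

We first recall the model of [6], with the lattice scaled by two. The sites are the points $x=(x_\parallel,x_\perp)\in\mathbb Z\times\mathbb Z^{D-1}$ whose coordinates all have the same parity. Let $U=\{(1,\pm1,\dots,\pm1)\}$. The right and left neighbors of $x$ are $x+u$ and $x-u$, for $u\in U$. The graph distance is the maximum norm $|x-y|$. Write $x\le y$ if $y-x$ is a sum of elements of $U$, that is, if $y_\parallel-x_\parallel\ge|y_\perp-x_\perp|$. Put $\Delta=(2,0,\dots,0)$, and call $x_i=i\Delta$ the *axis* sites. The left neighbors of $x$ are exactly the right neighbors of $x-\Delta$.

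Neighboring heights differ by $\pm1$. The surface has even period $L$ in each direction, except that a parallel period adds $\rho L$ to the height. Here the tilt $\rho$ is rational and $\rho L$ is even. We work with the periodic extension.

Each site has Poisson clocks for deposition and evaporation, with rates $a=1-\bar p$ and $b=\bar p$, where $0<\bar p<1$. Deposition at $x$ is allowed if all left neighbors are higher. It raises $x$ by 2, along with all sites that must follow to restore the height constraint. Evaporation is the mirror image under $h\to-h$. The size of an avalanche is the number of sites moved.

Let $n_L(s)$ be the rate per site of avalanches of size $s$ in a translation invariant stationary state. The rate at which a given site is moved by avalanches of size at least $s$ is

$$F_L(s)=\sum_{\sigma\ge s}\sigma\,n_L(\sigma).\tag{1}$$

For $\rho=0$, let $F_L(s;t)$ be the same quantity averaged over $[0,t]$, starting from the flat surface with heights 0 and 1. We say that the interface *moves* if there is $v>0$ such that, from this start, $\mathbb E h(0,t)\ge vt$ for all large $t$ and $L$, or if the same holds for $-h$. Finally, set

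$$\kappa(\theta)=\sum_{z\ge0}e^{-\theta|z|}=\sum_{k\ge0}(k+1)^{D-1}e^{-\theta k}.$$

**Theorem 1.** *Let $D\ge2$. Suppose that $\rho=0$ and the interface moves, or that $0<|\rho|<1$. Then there is $C$ such that*

$$\limsup_{L\to\infty}F_L(s)\ge\exp(-Cs^{1/D})\qquad\text{for all }s\ge1.$$

*In particular, no bound $n_L(s)\le A\exp(-s^\alpha/s^*)$ with $\alpha>1/D$ holds uniformly in $L$.*

**Theorem 2.** *Let $D\ge2$ and $\rho=0$. For every $K$ there is $c>0$ such that $F_L(s;t)\le\exp(-cs^{1/D})$ for all large $s$, all $L$ and all $t\le Ks^{1/D}$. If the interface moves and $K$ is large enough, then for large $s$ and $L\ge s^{D+2}$,*

$$\exp(-Cs^{1/D})\le F_L(s;Ks^{1/D})\le\exp(-cs^{1/D}).$$

**Theorem 3.** *The interface moves if $\max(a/b,b/a)>e^\theta\kappa(\theta)^2$ for some $\theta>0$. For $D=2$ this includes $\bar p\le1/14$ and $\bar p\ge13/14$.*

Below, $c$ and $C$ may change from line to line. They depend only on the fixed parameters.

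We begin with the shape of an avalanche. The function $G(x)=h(x)+x_\parallel$ is nondecreasing in the order $\le$.

**Lemma 1.** *The following statements and their mirror images hold.*

*(a) An allowed deposition at $x$ raises $A(x)=\{y\ge x:G(y)=G(x)\}$ and its periodic images. Every $y\in A(x)$ other than $x$ satisfies $h(y-\Delta)=h(y)+2$ beforehand. Conversely, deposition is allowed at any site satisfying this equation.*

*(b) Just after a deposition ring at $x$, $h(x)$ is at least the previous value of $h(x-\Delta)$.*

*(c) When $x$ is lowered, its new height is at least the previous $h(x-\Delta)-2$. If the avalanche started elsewhere, it equals the previous $h(x-\Delta)$.*

*Proof.* If $h(y-\Delta)=h(y)+2$, all left neighbors of $y$ are higher, being adjacent to both sites. Now use induction on $|y-x|$. A site $y\ne x$ of $A(x)$ has a left neighbor $y'\in A(x)$, and $y-\Delta$ is a left neighbor of $y'$. By induction $y-\Delta$ is higher than $y'$, which gives the equation. Thus every lower neighbor of a site of $A(x)$ is a right neighbor, and so lies in $A(x)$. Raising $A(x)$ therefore restores the constraint, and each of its sites has to be raised.

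For (b), after the ring $x$ is higher than the previous height of some left neighbor, whether or not the move was allowed. The first claim in (c) holds because all left neighbors of a lowered site were lower. The second is the mirror image of (a). ∎

The order interval $[x_0,x_j]$ has at least $(j+1)^D/D$ sites. If $L>2s$, having size at least $s$ means the same on the torus as on its extension.

A *chain* is a sequence of rings at increasing times and at sites $z_1\le\dots\le z_m$. It lies *below $x$ within depth $R$* if $z_m\le x$ and $|x-z_1|\le R$. Go back from $(x,t)$ to the last avalanche that raised $x$, move to its starting site, and repeat until time $t'$. This gives the *upper witness*, a chain of $m$ deposition rings with first site $z$, where $z=x$ if $m=0$. Evaporations similarly give a *lower witness*, with $m'$ rings and first site $z'$. Then

$$h(z',t')-2m'+|x-z'|\le h(x,t)\le h(z,t')+2m-|x-z|.\tag{2}$$

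In particular, $G(x,t)\le G(z,t')+2m$ and $h(x,t)\ge h(x,t')-2m'$.

In a time window of length $\tau$, the expected number of $m$-chains below $x$ within depth $R$ is at most $(\tau^m/m!)\,e^{\theta R}\kappa(\theta)^m$. This remains true for periodic clocks. Since $\kappa(\theta)\le C\theta^{-D}$ for $\theta\le1$, the choice $\theta=m/(R+m)$ gives

$$\mathbb P(\text{such an }m\text{-chain exists})\le\left(\frac{C\tau(R+m)^D}{m^{D+1}}\right)^m.\tag{3}$$

Let $X_g(x)\ge0$ be the maximum of $2m-g|x-z_1|$ over chains below $x$ during $[0,T]$. Summing the exponential of this quantity over all chains gives

$$\mathbb P(X_g(x)\ge y)\le\exp\big(e^2\kappa(g)T-y\big).\tag{4}$$

For $0<g<1$, call the origin *$g$-good* if $|h(z)-h(0)|\le(1-g)|z|+2$ for all $z\le0$. If this holds at time 0, then (2) yields

$$|h(z,t)-h(0,0)|\le2+(1-g)|z|+X_g(z)\qquad(z\le0,\ t\le T).\tag{5}$$

We now show that a height difference along the axis can be compressed into an avalanche.

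**Lemma 2.** *Fix $g\in(0,1)$ and $K\ge1$. Let $\ell$ be large and $L\ge C\ell$. Suppose that initially*

$$h(0)-h(x_\ell)\ge\ell/K,\qquad|h(z)-h(0)|\le(1-g)|z|+K\ell\quad(z\le0).$$

*Then, with probability at least $e^{-C\ell}$, an avalanche of size at least $c\ell^D$ moves $x_\ell$ before time $\ell$.*

*Proof.* Put $k=\ell/K$, $N=\ell-\lfloor k/4\rfloor$ and $\tau_j=\delta j^{D+1}/\ell^D$, with $\delta$ small. For $j=1,\dots,N$, require exactly one deposition ring at $x_{N+1-j}$ during $(\tau_N-\tau_j,\tau_N-\tau_{j-1})$. Call these rings *planted*. They sweep from $x_1$ to $x_N$ at increasing speed. Since $\tau_j-\tau_{j-1}\ge\delta(j/\ell)^D$, the requirement has probability at least

$$e^{-\ell}(a\delta)^N(N!/\ell^N)^D\ge e^{-C\ell}.$$

Set $I=\lceil4(K+7)/g\rceil$ and $\varepsilon=1/(24KI)$. We impose one condition on the other rings, which are independent of the planted ones. For all $i\ge1$ and $j\le N$, every chain of them below $x_\ell$ within depth $i\ell$, during the last $\tau_j$ of $[0,\tau_N]$, must have at most $\varepsilon ij$ rings. By (3), this fails with probability at most

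$$\sum_{i,j}(C\delta/\varepsilon^{D+1})^{\lfloor\varepsilon ij\rfloor+1},$$

which is less than $1/2$ for small $\delta$.

First we confine the witnesses. Translating by $\ell\Delta$ shows that initially $|h(z)-h(0)|\le(1-g)|z-x_\ell|+(K+2)\ell$ for $z\le x_\ell$. Let $x\in\{x_0,\dots,x_\ell\}$ and $t\le\tau_N$. Suppose that the upper witness of $(x,t)$, traced to time 0, has depth between $(i-1)\ell$ and $i\ell$ below $x_\ell$. It has at most $\varepsilon i\ell+\ell$ rings, so (2) gives

$$h(x,t)\le h(0,0)+(K+7)\ell-gi\ell/2.$$

The lower witness gives the mirror inequality with its own index $i'$, and hence $i+i'\le I$. Both witnesses therefore avoid the periodic images of the planted rings. In the last $\tau_j$, each contains at most $m_j=\lfloor j/(24K)\rfloor$ other rings.

Let $t^\circ$ be the instant before the last planted ring. Let $t_i$ be the instant after the planted ring at $x_i$, with $t_0=0$. For $i\le N-1$ and $j=\min(N,N+1-i)$, we claim that

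$$G(x_{N-1},t^\circ)\ge G(x_i,t_i)+2(N-1-i)-4m_j.\tag{6}$$

Trace back from $(x_{N-1},t^\circ)$. At each axis site, go back to the last time it was lowered or received its planted ring, and step to the preceding axis site. We always arrive there after its own planted ring, so we reach $x_i$ at a time $t\ge t_i$. By Lemma 1(b,c), a step loses height only at the site's own evaporation ring, and then loses at most 2. These rings form a chain, so there are at most $m_j$ of them. Also $h(x_i,t)\ge h(x_i,t_i)-2m_j$ by the lower witness. This proves (6).

Now follow the upper witness of $(x_\ell,t^\circ)$ backward. If the first planted ring it meets is at $x_i$, with $i=N+1-j$ and $j\ge2$, then

$$G(x_\ell,t^\circ)\le G(x_i,t_i)+2m_j.$$

If it meets none, then

$$G(x_\ell,t^\circ)\le G(0,0)+2\ell-k+2m_N.$$

We have $2(j-2)\ge6m_j$ for $j\ge2$, and $2(N-1)-6m_N\ge2\ell-k$ for large $\ell$. In both cases, therefore, (6) gives $G(x_{N-1},t^\circ)\ge G(x_\ell,t^\circ)$. So $G$ is constant on $[x_{N-1},x_\ell]$. By Lemma 1(a) the last planted ring is allowed, and it raises all of $[x_N,x_\ell]$, which has at least $(k/4)^D/D$ sites. ∎

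Next, we show that a rising surface produces the required height difference at the same order of cost.

**Lemma 3.** *Let $\rho=0$, and fix $g\in(0,1)$ and $v,p>0$. Suppose that the origin is $g$-good at time 0, and that for some $T'\le T$,*

$$\mathbb P\big(h(0,T')-h(0,0)\ge vT/4\big)\ge p.$$

*Let $T$ be large, $s=\lfloor cT^D\rfloor$ and $L\ge s^{D+2}$. Then, with probability at least $e^{-CT}$, an avalanche of size at least $s$ moves a site within distance $s^{D+2}$ of the origin before time $CT$.*

*Proof.* We construct a controlled surface $h'$, with the same initial state and a *tip* $\xi$ that starts at $x_1$. It uses the rings of $h$, with two changes. Deposition rings at $\xi$ are deleted, and extra evaporation rings bring the rate at $\xi+\Delta$ up to a large constant $V$. Each evaporation ring at $\xi+\Delta$ advances the tip to that site.

The number $N$ of advances by time $T'$ is Poisson with mean $VT'$. The law of the modified rings has density at most $(V/b)^Ne^{aT'}$ with respect to the original law. On $\{N\le2VT\}$ this is at most $e^{CT}$.

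*The tip holds its height.* Let $H$ be the running maximum of $h'(\xi)$. Put $\beta=1-g/2$ and

$$Y=\sum_{z\le\xi}y(z),\qquad y(z)=e^{h'(z)-\beta|z-\xi|}\,\mathbf 1\{h'(z)-|z_\perp|>H\}.$$

Goodness gives $e^H+Y\le Ce^{h(0,0)}$ at time 0. Evaporations that do not advance the tip leave $H$ fixed and cannot increase $Y$.

After an advance the new tip has height at most $H$, by the mirror image of Lemma 1(b). A site newly included in the sum is at distance $|z_\perp|$ from the new tip. Its height is therefore at most $H+|z_\perp|$, and it contributes nothing. The old terms shrink by a factor at most $e^{-2\beta}<1/2$.

Now consider an allowed deposition at $w\le\xi$, $w\ne\xi$, counting periodic images separately. A raised site $z$ gets height $h'(w)+2-|z-w|$. The new terms of $Y$ thus sum to at most

$$e^2\kappa(g/2)\,e^{h'(w)-\beta|w-\xi|}.$$

There are two cases.

- If $w$ is off the axis, it has a left neighbor $w'$ with $|w'_\perp|=|w_\perp|-1$ and $h'(w')=h'(w)+1$. The new value of $h'(z)-|z_\perp|$ is at most $h'(w')-|w'_\perp|$. So neither $Y$ nor $H$ increases unless $y(w')>0$, and then $Y$ and $e^H$ each increase by at most $Cy(w')$.
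- If $w$ is on the axis, $Y$ increases by at most $Cy(w)+Ce^{H-\beta|w-\xi|}$. The tip can be raised above $H$ only if $h'(w)>H$, so $e^H$ increases by at most $Cy(w)$.

Summing over $w$, the generator $\mathcal L$ satisfies

$$\mathcal Le^H\le C_0Y,\qquad\mathcal LY\le C_0e^H+(C_0-V/2)Y,$$

with $C_0$ independent of $V$. For $V$ large, the function $e^H+vY/(16C_0)$ thus has drift at most $v/16$ times itself. Markov's inequality gives

$$\mathbb P\big(H(T')>h(0,0)+vT/8\big)\le Ce^{-vT/16}.\tag{7}$$

Moreover, (5) holds for $h'$ with an extra term $2N$. By (4) and a union bound, with probability tending to one we have $N\le2VT$ and

$$|h'(z,T')-h(0,0)|\le(1-g/2)|z|+CT\qquad(z\le0).\tag{8}$$

*The origin does not feel the tip.* Influence travels only to the right, but we must exclude its passage around the torus. Let $m=\lceil CT(s+1)^D\rceil$ and $B=\{z\le0:|z|\le ms\}$. Assume that $N\le2VT$, and that by time $T'$ no avalanche of size at least $s$ has moved a site of $B$ in either process. Since $L\ge s^{D+2}$, no modified ring can then move a site of $B$.

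Suppose a discrepancy between $h$ and $h'$ appears at $z\in B$. It is caused by a common ring at some $w\le z$ with $|z-w|<s$. By Lemma 1(a), there was already a discrepancy at $w$ or at one of its left neighbors. Iterating, a discrepancy at the origin requires an $m$-chain below it within depth $ms$. By (3) this has probability at most $2^{-m}$.

*Conclusion.* If, with probability at least $p/2$, an avalanche of $h$ of size at least $s$ moves a site of $B$ by time $T'$, we are done. Otherwise, with probability at least $p/4$, we have $N\le2VT$ and one of two alternatives. Either such an avalanche occurs in $h'$, or (8) holds and

$$h'(0,T')-h'(x_\ell,T')\ge vT/8,\qquad\ell=N+1.$$

In the second case $vT/16\le\ell\le3VT$. The hypotheses of Lemma 2 then hold with $g/2$ and a constant $K$ independent of $s$. We choose $c$ so that its avalanche has size at least $s$. By the density bound, the original process realizes one of the two alternatives with probability at least $e^{-CT}$. The Markov property and Lemma 2 finish the proof. ∎

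To apply these lemmas after saturation, we must find good sites without knowing the stationary measure.

*Proof of Theorem 1.* If $\limsup_LF_L(s)$ does not tend to zero as $s\to\infty$, there is nothing to prove. Otherwise, we may fix $s_0$ such that $F_L(s_0)$ is smaller than any prescribed constant for all large $L$.

For $u\in U$ and $0<\gamma<1-|\rho|$, define

$$\varphi_u^\pm(y)=\max_{j\ge0}\big\{\pm[h(y-ju)-h(y)]-(1-\gamma)j\big\}.$$

Along a descending step $y\to y+u$, the function $\varphi_u^+$ increases by $\gamma$. Along an ascending step it becomes $\max(0,\varphi_u^+-2+\gamma)$. Its mean increment vanishes by translation invariance. Hence

$$\mathbb P\big(\varphi_u^+(y)\ge2,\ y\to y+u\text{ ascends}\big)\le\gamma,\tag{9}$$

and the mirror statement holds for $\varphi_u^-$.

Call $y$ *bad* if some $\varphi_u^\pm(y)\ge2$. A path from $z\le0$ to 0 uses some step $u$ at least $2^{1-D}|z|$ times, and we may put these steps last. So if the origin is not bad, it is $g$-good with $g=2^{1-D}\gamma$.

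Suppose that the origin belongs to an allowed deposition avalanche of size less than $s_0$. For each $u$, the step $-u\to0$ descends, so $\varphi_u^-(-u)\ge\varphi_u^-(0)$. Also, the first ascending step on the ray from 0 in direction $u$ starts at some $ju$ with $j<s_0$, and $\varphi_u^+(ju)\ge\varphi_u^+(0)$. Therefore (9) and its mirror image give

$$\mathbb P(0\text{ is bad and belongs to such an avalanche})\le2^Ds_0\gamma.\tag{10}$$

*Moving interface.* Assume by symmetry that it rises. The height differences form an irreducible chain, since single-site moves at extrema lead from any surface to a flat one and back. The stationary velocity is therefore at least $v$.

At most $s_0^D$ sites can start an avalanche of size less than $s_0$ that reaches the origin. So the origin is raised while bad at rate at most $F_L(s_0)+2^Ds_0^{D+1}\gamma$. Choose $s_0$, and then $\gamma$, to make this at most $v/4$.

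Let $t_0$ be the first time at which the origin is not bad. Then

$$\mathbb E\big[h(0,T)-h(0,t_0);\ t_0\le T\big]\ge vT/2.$$

By (4) and (5), this increment has an exponential tail beyond $CT$. It is therefore at least $vT/4$ with probability at least $2p$, for some $p>0$ independent of $T$ and $L$. Thus, with probability at least $p$, the hypotheses of Lemma 3 hold conditionally at time $t_0$.

By stationarity, the expected number of avalanches of the kind that lemma produces is at most $F_L(s)$ times a polynomial in $T$. Hence $F_L(\lfloor cT^D\rfloor)\ge e^{-CT}$ for all large $T$ and all sufficiently large $L$.

*Tilted interface.* Assume by symmetry that $\rho<0$. If $h(x_{i-1})=h(x_i)+2$, deposition is allowed at $x_i$. The probability of such a down step into a bad site is therefore at most $F_L(s_0)/a+2^Ds_0\gamma$, which we make at most $|\rho|/2$.

Let $x_i$ be the first of $x_0,\dots,x_\ell$ that is not bad, with $i=\ell$ if there is none. Since $\mathbb E[h(x_0)-h(x_\ell)]=2|\rho|\ell$, we obtain

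$$\mathbb E[h(x_i)-h(x_\ell)]\ge|\rho|\ell-2.$$

This difference is at most $2\ell$. For large $\ell$ it is therefore at least $|\rho|\ell/2$ with probability at least $|\rho|/8$, and then $\ell-i\ge|\rho|\ell/4$. Lemma 2, applied to the segment from $x_i$ to $x_\ell$, gives $F_L(c\ell^D)\ge e^{-C\ell}$.

In both cases this proves the bound for large $s$. Monotonicity in $s$ extends it to all $s$. ∎

We turn to growth from the flat surface. The upper bound rests on the fact that ordinary depositions break up a facet.

**Lemma 4.** *There are $c_1,\delta_1>0$ with the following property. Fix $0<\eta\le\delta_1$, let $\eta k\le\tau\le\min(\delta_1k,t)$, and put $J=(k^D\tau)^{1/(D+1)}$. For large $k$ and $L$, except with probability $e^{-ck}$,*

$$G(x_k,t)\ge\min_{t-\tau\le t'\le t}G(0,t')+c_1J/4.$$

*Proof.* Let $M=\lfloor c_1J\rfloor$ and $W=\lfloor k/(2M)\rfloor$. Divide $[t-\tau,t]$ into $M$ equal slots. Call slot $j$ *occupied* if it contains a deposition ring in the order interval $[x_{(2j-2)W+1},x_{(2j-1)W}]$. The mean number of such rings is at least $aW^D\tau/(DM)$, which exceeds 2 for small $c_1$. So at least $M/2$ slots are occupied, except with probability $e^{-ck}$. Let $t_j$ be the time of such a ring, or the midpoint of the slot if there is none.

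Trace a path backward along the axis from $(x_k,t)$, stopping at $x_0$ or at time $t-\tau$. It has two kinds of moves.

- When its site is lowered, the path steps to the preceding axis site. By Lemma 1(c), the value of $G$ along the path does not increase, and it drops by 2 if the avalanche started elsewhere.
- At time $t_j$, if its index is at least $(2j-1)W$, the path jumps to $x_{(2j-2)W}$. Again $G$ does not increase, and by Lemma 1(b) it drops by at least 2 if the slot is occupied. If the index is smaller, slot $j$ is *missed*.

Let $N_1$ count the steps of the first kind caused by the site's own ring, and $N_2$ the others. A maximal run of $q$ missed slots requires at least $qW$ such steps. So at most $(N_1+N_2)/W$ slots are missed, and the total drop in $G$ is at least

$$2\big(M/2-(N_1+N_2)/W+N_2\big)\ge M-2N_1/W.$$

The $N_1$ rings form a chain within depth $2k$. By (3), $N_1\le CJ$ except with probability $e^{-ck}$. For small $\delta_1$ the width $W$ is so large that $N_1/W\le M/4$. The drop is then at least $M/2\ge c_1J/4$. ∎

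*Proof of Theorem 2.* For the lower bound, assume by symmetry that the interface rises. The flat surface is good at the origin. The bound $\mathbb Eh(0,T)\ge vT$, together with (4) and (5), verifies the remaining hypothesis of Lemma 3. Counting avalanches as in the proof of Theorem 1 gives the claim.

For the upper bound, let $\lambda\le L$ be large and $t\le K\lambda$. We show that a deposition at the origin at time $t$ would have size at least $\lambda^D$ with probability at most $e^{-c\lambda}$. All exceptional events below have probability of this order.

By (2), $|h(z,t)|\le1+X_{1/2}(z)$. By (4), we may assume that $X_{1/2}(z)\le R/8$ for all $|z|\le R$, where $R=C\lambda$. Then $A(0)$ lies within distance $R$ of the origin, and by (2) so does the upper witness of $(0,t)$.

At most $CkR^{D-1}$ sites $z\ge0$ with $|z|\le R$ fail to satisfy $z\ge x_k$. Take $k=\lceil c\lambda\rceil$ with $c$ small. An avalanche of size at least $\lambda^D$ must then contain $x_k$, so that

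$$G(x_k,t)=G(0,t).\tag{11}$$

If $t\le\delta_0\lambda$ with $\delta_0$ small, (4) already makes (11) exponentially unlikely. So assume $t>\delta_0\lambda$.

Choose $\varepsilon$ small and $\Lambda$ large, and put $I=\lceil R/(\varepsilon\lambda)\rceil$. Then choose $\delta\le\min(\delta_0,\varepsilon)$ small, and set

$$\tau_i=\Lambda^{i-I}\delta\lambda,\qquad J_i=(k^D\tau_i)^{1/(D+1)}\qquad(0\le i\le I).$$

The upper witness travels a total distance at most $R$. Hence for some $i\ge1$ it travels at most $\varepsilon\lambda$ during $[t-\tau_i,t-\tau_{i-1}]$. Apply (3), with a union bound over $i$ and over the polynomially many positions of this piece. The number of witness rings after time $t-\tau_i$ is then at most

$$C\big((\varepsilon\lambda)^D\tau_i\big)^{1/(D+1)}+C\big(R^D\tau_{i-1}\big)^{1/(D+1)}\le c_1J_i/16,$$

by the choice of $\varepsilon$ and $\Lambda$. By (2) and the monotonicity of $G$,

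$$G(0,t')\ge G(0,t)-c_1J_i/8\qquad\text{for all }t'\in[t-\tau_i,t].$$

Lemma 4, applied to each of the $I$ windows, now gives $G(x_k,t)\ge G(0,t)+c_1J_i/8$. This contradicts (11).

The same estimate holds at every site, and for evaporation. Taking $\lambda=\sigma^{1/D}$ and summing over $s\le\sigma\le L^D$ in (1) completes the proof. ∎

It remains to verify motion for strong bias.

*Proof of Theorem 3.* Assume $a>b$, and write $q=e^{-\theta}$ and $\kappa=\kappa(\theta)$. Let $Z=\sum_xq^{h(x)}$, summed over the torus.

From any site, repeated steps to a lower left neighbor end at a site where deposition is allowed. Such sites therefore carry weight at least $Z/\kappa$. A deposition at $x$ decreases $Z$ by at least $(1-q^2)q^{h(x)}$.

An allowed evaporation at $x$ increases $Z$ by at most $(q^{-2}-1)\kappa q^{h(x)}$. For such $x$ and a fixed $u\in U$ we have $q^{h(x)}=q\cdot q^{h(x-u)}$, so these sites carry weight at most $qZ$. Hence

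$$\mathcal LZ\le-(1-q^2)\left(\frac a\kappa-\frac{b\kappa}q\right)Z.$$

If $a/b>\kappa^2/q$, it follows that $\mathbb Eq^{h(0,t)}\le Ce^{-ct}$ uniformly in $L$. Jensen's inequality then gives linear growth. For $D=2$ and $q=1/5$ we have $\kappa=25/16$ and $\kappa^2/q=3125/256<13$. ∎

In conclusion, the avalanche size distribution of a moving or tilted Toom interface is not exponential on any substrate of dimension at least two. For $D=2$ its stationary tail is at least as heavy as $\exp(-C\sqrt s)$ in the sense of Theorem 1. For a moving interface grown from a flat surface, $\sqrt s$ is the exact order of the exponent at times of order $\sqrt s$. The responsible events are rare, so the fit of [6] may still describe small avalanches well. However, the two findings of [6] for the biased model, a growing mean height and an exponential law, cannot both hold asymptotically.

Three questions remain open. We have not proved motion for weak bias, including the simulated value $\bar p=0.3$. The unbiased, untilted interface is covered only by the upper bound of Theorem 2. We also have no matching upper bound after saturation.
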